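\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fdd}{\stackrel{\mathrm{f.d.d.}}{\Longrightarrow}}

\title[Random walks at random times]{Random walks at random times: A short
proof of the scaling limits, with sharp tail conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jung and Markowsky [\textit{Ann. Probab.} \textbf{41} (2013) 2682--2708]
identified the scaling limits of a random walk at a random time and of two
associated reward schemes, one with independent sceneries and one with a single
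scenery. We give a short proof which treats the three limits together. An
inequality for characteristic functions removes the scenery. What remains is the
integral of a bounded step function, and its limit is found by continuity in the
first case and by one law of large numbers in the other two.

We also show that the single scenery limit can fail under its published
hypotheses. The tail condition under which we prove it is necessary and
sufficient, and it covers the examples of the original paper.
\end{abstract}

\maketitle

\section{Introduction}

Let $Z$ be a two-sided symmetric $\alpha$-stable (S$\alpha$S) L\'evy motion,
$0<\alpha\le2$, and let $Y$ be an independent self-similar process with
stationary increments. The composition
\begin{equation}\label{iter}
Z(Y_t),\qquad t\ge0,
\end{equation}
runs $Z$ along a clock which may move in either direction. If both processes are
Brownian, it is the iterated Brownian motion studied by Burdzy \cite{Bu}.

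The discrete version of (\ref{iter}) is a relative of the random walk in random
scenery of Kesten and Spitzer \cite{KS}. Cohen and Samorodnitsky \cite{CS} added
up many independent walks in random scenery and obtained stable processes with
local time kernels; their result was extended in \cite{DG,CD}. Dombry and
Guillotin-Plantard \cite{DG2} let all the walkers share one scenery. Jung and
Markowsky \cite{JM} studied the same three situations with rewards that change
sign each time they are collected. Their main result, Theorem~2.3 of \cite{JM},
gives three limits: the process (\ref{iter}), the indicator fractional stable
motion of \cite{J}, and a stable process with an averaged indicator kernel.

The proof in \cite{JM}, which is the only one we know of, uses a different
argument for each limit. The first rests on Skorohod's representation and a
diagonal convergence theorem for random measures due to Dombry \cite{Do}. The
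single scenery limit needs, in addition, a weak law for triangular arrays and the
strong law in a Banach space. The independent scenery limit is obtained by a
separate expansion of characteristic functions.

In this note one argument gives all three. Each linear combination $U_n$ of
values of the rescaled process is a weighted sum of the rewards, and the weights
are small deterministically. This yields
\[
\E e^{iU_n}=\E e^{-V_n}+o(1),
\]
where $V_n$ is the integral of a bounded step function built from the positions
of the walkers. With one walker, $V_n$ is a continuous function of finitely many
positions. With many walkers, Chebyshev's inequality controls the integral over
compact sets and Doob's inequality controls the rest. None of the four auxiliary
theorems mentioned above is needed, and joint distributions cost no more than
one-dimensional ones.

The ingredients are classical. Conditioning on the walk to reach an
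$\ell^\alpha$ norm is the method of \cite{KS}, and it appears in \cite{DG,CD} and
in the independent scenery part of \cite{JM}. Our Proposition~\ref{cf} is a
quantitative form, for finite sums, of the stable Lindeberg--Feller theorem of
Dombry and Jung \cite{DJ}. The tail bound (\ref{daniels}) goes back to Daniels
\cite{Da}, and its martingale proof is well known; see \cite{SW}. For the
functional limit when $\alpha=2$ we keep the composition argument of \cite{JM},
which is credited there to a referee. Our contribution is the reduction of the
whole theorem to these elementary facts, and the exact tail conditions which it
brings out.

One assertion has to be corrected. In \cite{JM} the single scenery limit is
stated with no integrability hypothesis on the discrete walk, and in that form it
is false. We prove it under a tail condition and show that this condition is
necessary. Thus it is proved here for every walk for which it is true as
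asserted, that is, for arbitrary numbers of walkers $c_n\to\infty$. The remaining
assertions are proved under the hypotheses of \cite{JM} or weaker ones.

Section~\ref{secmodels} sets up the models and ends with the statement of the
theorem, which is proved in Section~\ref{secproof}. Section~\ref{secsharp}
contains the counterexample and the necessity of the tail conditions; the proof of
the theorem does not depend on it.

\section{The discrete models and their limits}\label{secmodels}

\subsection{Random walks at random times}
Fix $\alpha\in(0,2]$. The edge $(k,k+1)$ of $\Z$ carries a reward $\eta(k)$. The
rewards are i.i.d. and attracted to the standard S$\alpha$S law under the
normalization used in \cite{JM}. In terms of their characteristic function
$\phi$, this means that
\begin{equation}\label{doa}
\phi(m^{-1/\alpha}u)^m\to e^{-|u|^\alpha}\qquad\text{as }m\to\infty,\quad u\in\R.
\end{equation}
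We do not need them to be symmetric. When $\alpha=2$, (\ref{doa}) says that they
have mean $0$ and variance $2$.

The collecting process $(W(m))_{m\ge0}$ is integer valued, starts at $0$, and is
independent of the rewards. As in \cite{JM}, we assume that for some $H'>0$,
\begin{equation}\tag{SLP}\label{SLP}
n^{-H'}W(\lfloor nt\rfloor)\Rightarrow Y_t\qquad\text{in }\DD([0,\infty))
\end{equation}
with the $J_1$-topology, where $Y$ is a nondegenerate $H'$-self-similar process
with stationary increments and $\E|Y_t|<\infty$. In \cite{JM} the increments of
$W$ are also stationary, but we will not use this.

The walker gains $\eta(k)$ on its odd-numbered crossings of $(k,k+1)$ and loses
$\eta(k)$ on the even-numbered ones. Let $A_m=A_m(\eta,W)$ be its total after $m$
steps. An edge has been crossed an odd number of times exactly when it lies
between $0$ and $W(m)$. Writing $[0,x]$ for $[x,0]$ when $x<0$, we therefore have
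\begin{equation}\label{AS}
A_m=S(W(m)),\qquad\text{where }
S(w):=\sum_{k\in\Z}1_{[0,w]}(k+\tfrac12)\,\eta(k),\quad w\in\Z.
\end{equation}
We extend $S$ and $A$ to real arguments by linear interpolation. For $W$ one may
use either linear interpolation or the step function $W(\lfloor\cdot\rfloor)$.
Finally, $\eta^{(\ell)}$ and $W^{(\ell)}$, $\ell\ge1$, are copies of $\eta$ and
$W$, all mutually independent.

\subsection{Scaling limits}
An S$\alpha$S random measure $M$ with control measure $\nu$ integrates functions
$f\in L^\alpha(\nu)$ linearly, and
\begin{equation}\label{stableint}
\E\exp\Bigl(i\int f\,dM\Bigr)=\exp\Bigl(-\int|f|^\alpha\,d\nu\Bigr);
\end{equation}
see Chapter~3 of \cite{ST}. Let $(\Omega',\P')$ be the probability space of $Y$.
Let $M_0$ and $M_2$ have Lebesgue control measure on $\R$, with $M_0$ independent
of $Y$, and let $M_1$ have control measure $\P'\times\mathrm{Leb}$. Put
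$H=H'/\alpha$ and
\begin{align*}
\Delta_H(t)&:=\int_\R1_{[0,Y_t]}(x)\,M_0(dx),\\
\Gamma_H(t)&:=\int_{\Omega'\times\R}1_{[0,Y_t(\omega')]}(x)\,M_1(d\omega',dx),\\
\Lambda_H(t)&:=\int_\R\P'(x\in[0,Y_t])\,M_2(dx).
\end{align*}
The first process is (\ref{iter}) with $Z(x)=M_0([0,x])$. For $p>0$, consider the
tail condition
\begin{equation}\tag{T$_p$}
\lim_{K\to\infty}\limsup_{m\to\infty}\int_K^\infty
\P\bigl(m^{-H'}|W(m)|\ge x\bigr)^p\,dx=0.
\end{equation}

\begin{theorem}\label{main}
Assume {\rm(\ref{doa})} and {\rm(\ref{SLP})}, and let $c_n\to\infty$ be positive
integers.
\begin{itemize}
\item We have
\begin{equation}\label{s}
n^{-H}S(W(nt))\fdd\Delta_H(t).
\end{equation}
If $\alpha=2$ and $n^{-H'}W(nt)$ converges weakly in $\DD([0,\infty))$ or in
$\CC([0,\infty))$, then {\rm(\ref{s})} holds weakly in the same space.
\item Under {\rm(T$_1$)}, and in particular if $\{m^{-H'}|W(m)|\}_{m\ge1}$ is
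uniformly integrable,
\begin{equation}\label{is}
c_n^{-1/\alpha}\sum_{\ell=1}^{c_n}n^{-H}A_{nt}(\eta^{(\ell)},W^{(\ell)})
\fdd\Gamma_H(t).
\end{equation}
\item Under {\rm(T$_\alpha$)}, the process $\Lambda_H$ is well defined and
\begin{equation}\label{ss}
c_n^{-1}\sum_{\ell=1}^{c_n}n^{-H}A_{nt}(\eta^{(1)},W^{(\ell)})\fdd\Lambda_H(t).
\end{equation}
\end{itemize}
\end{theorem}

Uniform integrability, which is the hypothesis for (\ref{is}) in \cite{JM},
implies (T$_1$) because $\int_K^\infty\P(|X|\ge x)\,dx=\E(|X|-K)^+$. The limit
(\ref{ss}) is considered in \cite{JM} only for $\alpha>1$. In that range
(T$_\alpha$) follows from (T$_1$), and by Markov's inequality it even follows from
$\sup_m m^{-H'}\E|W(m)|<\infty$. It therefore holds for the two families of
examples in \cite{JM}, Gaussian walks and random walks attracted to a stable law
of index greater than one, both of which are noted there to be uniformly
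integrable.

\section{Proof of Theorem \ref{main}}\label{secproof}

We use two propositions, one about the scenery and one about the walkers. The
first starts from the standard expansion
\begin{equation}\label{expand}
\phi(v)=\exp\bigl(-|v|^\alpha(1+r(v))\bigr),\qquad r(v)\to0\text{ as }v\to0,
\end{equation}
with $r$ complex valued. To recall why it holds, note that the convergence in
(\ref{doa}) is locally uniform. Taking continuous logarithms,
$m\log\phi(m^{-1/\alpha}u)\to-|u|^\alpha$ uniformly for $|u|^\alpha\le2$. Now write
a small $v\ne0$ as $m^{-1/\alpha}u$ with $m=\lceil|v|^{-\alpha}\rceil$, so that
$1\le|u|^\alpha\le2$. Set $\rho(\delta):=\sup_{0<|v|\le\delta}|r(v)|$.

\begin{prop}\label{cf}
Let $(\eta_k)$ be a countable i.i.d. family of rewards. Let $(a_k)$ be real random
weights, independent of $(\eta_k)$, with only finitely many nonzero and with
$|a_k|\le\delta$ for all $k$. Put $V=\sum_k|a_k|^\alpha$. If $\rho(\delta)\le1/2$,
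then
\[
\Bigl|\E\exp\Bigl(i\sum_ka_k\eta_k\Bigr)-\E e^{-V}\Bigr|\le\rho(\delta).
\]
\end{prop}

\begin{proof}
By (\ref{expand}), the conditional expectation given the weights is
$\prod_k\phi(a_k)=e^{-V(1+\zeta)}$ for some $|\zeta|\le\rho(\delta)$. Since
$|\zeta|\le1/2$,
\[
|e^{-V(1+\zeta)}-e^{-V}|\le|\zeta|\,Ve^{-V/2}\le|\zeta|.\qedhere
\]
\end{proof}

Below, $|z|$ denotes the maximum norm on $\R^d$.

\begin{prop}\label{lln}
Let $X_n\Rightarrow\bY$ in $\R^d$, where $X_n$ takes values in a lattice
$h_n\Z^d$, $h_n>0$. Suppose that $q_n(x):=\P(|X_n|\ge x)$ satisfies, for some
$p>0$,
\begin{equation}\label{tail}
\lim_{K\to\infty}\limsup_{n\to\infty}\int_K^\infty q_n(x)^p\,dx=0.
\end{equation}
Let $g\colon\R^d\times\R\to\R$ be measurable with
$|g(z,x)|\le C1_{\{|x|\le|z|\}}$, and suppose that for a.e. $x$ the function
$g(\cdot,x)$ is a.s. continuous at $\bY$. If the $X_n^{(\ell)}$ are independent
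copies of $X_n$ and $c_n\to\infty$, then, in probability,
\[
\int_\R\Bigl|\frac1{c_n}\sum_{\ell=1}^{c_n}g(X_n^{(\ell)},x)\Bigr|^p\,dx
\longrightarrow\int_\R|\E g(\bY,x)|^p\,dx<\infty.
\]
\end{prop}

\begin{proof}
Call the average $g_n(x)$, and let $\mu(x)=\E g(\bY,x)$. For a.e. $x$, the mean of
$g_n(x)$ tends to $\mu(x)$ and its variance is at most $C^2/c_n$, so
$g_n(x)\to\mu(x)$ in probability. By bounded convergence, for every $K$,
\begin{equation}\label{compact}
\E\int_{-K}^K\bigl||g_n(x)|^p-|\mu(x)|^p\bigr|\,dx\to0.
\end{equation}
Since $|\E g_n(x)|\le Cq_n(|x|)$, Fatou's lemma and (\ref{tail}) give
$\int|\mu|^p<\infty$.

For the tails, let $G_n(x)$ be the fraction of indices $\ell\le c_n$ with
$|X_n^{(\ell)}|\ge x$. An index counted at level $kh_n$ is still counted at level
$(k+1)h_n$ with conditional probability $q_n((k+1)h_n)/q_n(kh_n)$. Hence
$G_n(kh_n)/q_n(kh_n)$, $k=0,1,\dots$, is a nonnegative martingale starting at $1$.
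(It is defined as long as $q_n(kh_n)>0$; afterwards $G_n$ vanishes a.s.) Doob's
maximal inequality gives
\begin{equation}\label{daniels}
\P\bigl(G_n(x)\le q_n(x)/\eps\text{ for all }x\ge0\bigr)\ge1-\eps.
\end{equation}
As $|g_n(x)|\le CG_n(|x|)$, on this event
\[
\int_{|x|>K}|g_n(x)|^p\,dx\le2(C/\eps)^p\int_K^\infty q_n(x)^p\,dx.
\]
Combine this with (\ref{compact}) and (\ref{tail}), letting $n\to\infty$, then
$K\to\infty$, and then $\eps\to0$.
\end{proof}

\subsection*{Reduction to step functions}
All the processes vanish at time $0$. Fix times $t_1,\dots,t_d>0$, not necessarily
distinct, and put $h=n^{-H'}$. Let $w_{n,j}$ be any integer-valued measurable
function of the path $W$ which lies between $W(\lfloor nt_j\rfloor)$ and
$W(\lceil nt_j\rceil)$. Set
\[
X_n=(hw_{n,1},\dots,hw_{n,d}),\qquad\bY=(Y_{t_1},\dots,Y_{t_d}),
\]
and define $w_{n,j}^{(\ell)}$ and $X_n^{(\ell)}$ from $W^{(\ell)}$ in the same way.

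It is enough to prove the f.d.d. statements with $S(W(nt_j))$ and $A_{nt_j}$
replaced by $S(w_{n,j})$, for every such choice. Indeed, $S(W(nt))$ is a convex
combination of $S(\lfloor W(nt)\rfloor)$ and $S(\lceil W(nt)\rceil)$, and $A_{nt}$
is a deterministic convex combination of $S(W(\lfloor nt\rfloor))$ and
$S(W(\lceil nt\rceil))$. So each left-hand side in the theorem is a convex
combination of two expressions of the new kind. Listing each time twice shows that
these two converge jointly to the same variable, and then so does the combination.

The vectors $X_n$ have the following two properties.

(i) $X_n\Rightarrow\bY$. The process $Y$ is continuous in probability, since
$Y_{t+s}-Y_t$ has the law of $s^{H'}Y_1$, so it is a.s. continuous at each $t_j$.
If $y_n\to y$ in $\DD([0,\infty))$ and $y$ is continuous at $t$, then
$y_n(s_n)\to y(t)$ whenever $s_n\to t$. By (\ref{SLP}) and the continuous mapping
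theorem for sequences of maps, the variables $hW(\lfloor nt_j\rfloor)$ and
$hW(\lceil nt_j\rceil)$ converge jointly, both to $Y_{t_j}$.

(ii) Condition (T$_p$) implies (\ref{tail}). With $b=(1+\max_jt_j)^{H'}$ and $n$
large, we have $q_n(x)\le\sum_m\P(m^{-H'}|W(m)|\ge x/b)$, where $m$ runs over the
$2d$ numbers $\lfloor nt_j\rfloor,\lceil nt_j\rceil$, all of which tend to
infinity.

Now fix $\theta_1,\dots,\theta_d\in\R$, put $\Theta=\sum_j|\theta_j|$, and define
\[
f(z,x):=\sum_{j=1}^d\theta_j1_{[0,z_j]}(x),\qquad z\in\R^d,\ x\in\R.
\]
Then $|f(z,x)|\le\Theta1_{\{|x|\le|z|\}}$, and $f(X_n,\cdot)$ is constant on each
cell $(kh,(k+1)h)$. Let $x_k$ be the midpoint of this cell. Since
$n^{-H}=h^{1/\alpha}$, (\ref{AS}) gives
\begin{equation}\label{weights}
n^{-H}\sum_{j=1}^d\theta_jS(w_{n,j})=\sum_{k\in\Z}h^{1/\alpha}f(X_n,x_k)\,\eta(k).
\end{equation}
Let $U_n$ be the linear combination, with coefficients $\theta_j$, of the modified
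left-hand sides of (\ref{s}), (\ref{is}) or (\ref{ss}) at the times $t_j$. By
(\ref{weights}), in each case $U_n$ is a weighted sum of i.i.d. rewards, with
weights independent of the rewards and bounded by $\Theta h^{1/\alpha}\to0$.
Proposition~\ref{cf} gives
\begin{equation}\label{master}
\E e^{iU_n}=\E e^{-V_n}+o(1),
\end{equation}
where $V_n$ is the sum of the $\alpha$th powers of the absolute weights. By the
Cram\'er--Wold device and L\'evy's continuity theorem, it only remains to find the
limit of $V_n$ and compare with (\ref{stableint}).

\subsection*{Convergence in f.d.d. for (\ref{s})}
The weights are $h^{1/\alpha}f(X_n,x_k)$, so
\[
V_n=\int_\R|f(X_n,x)|^\alpha\,dx.
\]
This is a continuous function of $X_n$, because $f(z,\cdot)$ and $f(z',\cdot)$ are
bounded by $\Theta$ and agree outside a set of measure at most
$\sum_j|z_j-z_j'|$. By (i), the right-hand side of (\ref{master}) tends to
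$\E\exp(-\int|f(\bY,x)|^\alpha\,dx)$. Conditioning on $Y$ in (\ref{stableint})
identifies this as $\E\exp(i\sum_j\theta_j\Delta_H(t_j))$.

\subsection*{Convergence in f.d.d. for (\ref{is}) and (\ref{ss})}
The function $f(\cdot,x)$ is continuous at every $z$ having no coordinate equal to
$x$. It is therefore a.s. continuous at $\bY$ for all but countably many $x$.
Together with (i) and (ii), this allows us to apply Proposition~\ref{lln} to $f$
and to $|f|^\alpha$.

In (\ref{is}), the reward $\eta^{(\ell)}(k)$ has weight
$(h/c_n)^{1/\alpha}f(X_n^{(\ell)},x_k)$. Taking $g=|f|^\alpha$ and $p=1$, we get
\begin{equation}\label{Vis}
V_n=\int_\R\frac1{c_n}\sum_{\ell=1}^{c_n}|f(X_n^{(\ell)},x)|^\alpha\,dx
\longrightarrow\int_\R\E|f(\bY,x)|^\alpha\,dx
\end{equation}
in probability. In (\ref{ss}), the reward $\eta^{(1)}(k)$ has weight
$h^{1/\alpha}c_n^{-1}\sum_\ell f(X_n^{(\ell)},x_k)$. Taking $g=f$ and $p=\alpha$,
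we get
\begin{equation}\label{Vss}
V_n=\int_\R\Bigl|\frac1{c_n}\sum_{\ell=1}^{c_n}f(X_n^{(\ell)},x)\Bigr|^\alpha\,dx
\longrightarrow\int_\R|\E f(\bY,x)|^\alpha\,dx<\infty
\end{equation}
in probability. The case $d=1$ shows that $\Lambda_H$ is well defined. The two
limits are the exponents which (\ref{stableint}) assigns to
$\sum_j\theta_j\Gamma_H(t_j)$ and $\sum_j\theta_j\Lambda_H(t_j)$, so
(\ref{master}) proves (\ref{is}) and (\ref{ss}).

\subsection*{Convergence in $\DD([0,\infty))$ and $\CC([0,\infty))$ for (\ref{s})}
Let $\alpha=2$, and put $Z_n(x)=h^{1/2}S(x/h)$ and $Y^n_t=hW(nt)$. The left-hand
side of (\ref{s}) is $Z_n\circ Y^n$. Donsker's theorem, applied to the two
half-lines, gives $Z_n\Rightarrow Z$ in $\CC(\R)$, where $Z(x)=M_0([0,x])$. By
hypothesis $Y^n$ converges weakly, and its limit is $Y$ by the proof of (i). By
independence, $(Z_n,Y^n)\Rightarrow(Z,Y)$. It suffices to check that composition is
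continuous (compare \cite{Wh}).

Let $z_n\to z$ in $\CC(\R)$ and $y_n\to y$ in $\DD([0,\infty))$. There are
increasing homeomorphisms $\lambda_n$ of $[0,\infty)$ such that
$\lambda_n\to\mathrm{id}$ and $y_n\circ\lambda_n\to y$ locally uniformly
\cite[Section~16]{Bi}. On $[0,T]$, all the functions $y_n\circ\lambda_n$ and $y$
take values in one compact interval. On that interval $z_n\to z$ uniformly and $z$
is uniformly continuous, so $z_n\circ y_n\circ\lambda_n\to z\circ y$ uniformly on
$[0,T]$. Hence $z_n\circ y_n\to z\circ y$ in $\DD([0,\infty))$. For
$\CC([0,\infty))$, take $\lambda_n=\mathrm{id}$. This completes the proof of
Theorem~\ref{main}.\qed

\section{Necessity of the tail conditions}\label{secsharp}

In this section $d=1$ and $t_1=\theta_1=1$, so that $X_n=n^{-H'}W(n)$ and no
interpolation is involved. Relation (\ref{master}) and the formulas for $V_n$ in
(\ref{Vis}) and (\ref{Vss}) were derived without any tail condition. They now read
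\begin{equation}\label{Vp}
V_n=\int_\R\Bigl(\frac1{c_n}\sum_{\ell=1}^{c_n}1_{[0,X_n^{(\ell)}]}(x)\Bigr)^p\,dx,
\end{equation}
with $p=1$ for (\ref{is}) and $p=\alpha$ for (\ref{ss}). We first show that
(\ref{ss}) can fail under the hypotheses of \cite{JM}.

\begin{example}
Let $\alpha\in(1,2]$. Let $B$ be a simple random walk, and let $R$ be an
independent symmetric integer-valued variable with $\P(|R|\ge k)=k^{-1/4}$ for
integers $k\ge1$. Put
\[
W(m)=B(m)+R\,1_{\{m\text{ odd}\}}.
\]
The increments $B(m)-B(m-1)+(-1)^{m-1}R$ form a stationary sequence, because $R$
is symmetric. Since $|W-B|\le|R|$, condition (\ref{SLP}) holds with $H'=1/2$ and
$Y$ a Brownian motion.

Take $c_n=n$, with $n$ odd. With probability $1-(1-n^{-3/4})^n\to1$, some walker
has $|R^{(\ell)}|\ge n^3$. Keeping only this walker in (\ref{Vp}) gives
\[
V_n\ge n^{-\alpha}\,n^{-1/2}(n^3-n)\to\infty.
\]
By (\ref{master}), $\E e^{iU_n}\to0$ along odd $n$, whereas
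$\E e^{i\Lambda_H(1)}>0$. So (\ref{ss}) fails.
\end{example}

\begin{remark}
The step of \cite{JM} which breaks down is the weak law for triangular arrays,
quoted from the proof of Proposition~2.4 of \cite{DG2}. It asserts that the row
averages of an array with i.i.d. rows tend to zero as soon as the entries do so in
probability. This needs some control of the tails. If each of the $c_n$ entries
equals $c_n$ with probability $c_n^{-1/2}$ and is zero otherwise, then the row
average tends to infinity.
\end{remark}

\begin{prop}\label{necessary}
Assume {\rm(\ref{doa})} and {\rm(\ref{SLP})}. If {\rm(\ref{is})} holds at $t=1$ for
every sequence $c_n\to\infty$, then {\rm(T$_1$)} holds. If $\Lambda_H(1)$ is well
defined, as it always is for $\alpha\ge1$, and {\rm(\ref{ss})} holds at $t=1$ for
every sequence $c_n\to\infty$, then {\rm(T$_\alpha$)} holds.
\end{prop}

\begin{proof}
Let $p$ be as in (\ref{Vp}), and put
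\[
\mu_n(x)=\P(x\in[0,X_n]),\qquad\mu(x)=\P(x\in[0,Y_1]).
\]
Write $v_n=\int\mu_n^p\in[0,\infty]$ and $v=\int\mu^p$. For $p\ge1$ we have
$v\le\E|Y_1|<\infty$, and otherwise $v<\infty$ by assumption.

Fix $n$ and let the number of walkers in (\ref{Vp}) tend to infinity. By the strong
law of large numbers, Fubini's theorem and Fatou's lemma, the lower limit of
(\ref{Vp}) is a.s. at least $v_n$. We can therefore choose $c_n\ge n$ such that
$\E e^{-V_n}\le e^{-v_n}+1/n$. For this sequence, the assumed convergence and
(\ref{master}) give $\E e^{-V_n}\to e^{-v}$. Hence $\limsup_nv_n\le v$.

Since $\mu_n\to\mu$ a.e. and boundedly, we may subtract the integrals over
$[-K,K]$ to obtain
\[
\limsup_{n\to\infty}\int_{|x|>K}\mu_n(x)^p\,dx\le\int_{|x|>K}\mu(x)^p\,dx.
\]
The right-hand side tends to $0$ as $K\to\infty$. Because
$\P(|X_n|\ge x)=\mu_n(x)+\mu_n(-x)$ for $x>0$, condition (T$_p$) follows.
\end{proof}

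\end{document}
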